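# Deciding self-similarity of finite unions of similar copies of a self-similar set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang recently characterized, by a cycle test in a finite graph, the self-similar unions of translates of a homogeneous Cantor set with equally spaced digits. We prove such a criterion for every strongly separated self-similar set in $\mathbb R^d$, with arbitrary ratios and rotations, and for unions of arbitrary similar copies. More generally, we treat every self-similar set of finite type in which no copy of the set can slide. This includes overlapping Cantor sets and the Sierpiński gasket and carpet. The graph is computed from the defining maps alone. Neither hypothesis can be dropped, and the problem is PSPACE-complete already for the middle-third Cantor set.

## 1. Introduction

A nonempty compact set is *self-similar* if it is a finite union of images of itself under contracting similitudes. The images may overlap, and by iteration they can be taken arbitrarily small. Given a self-similar set $K$ and similitudes $h_0,\dots,h_m$, we ask when
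$$X=h_0(K)\cup\dots\cup h_m(K)$$
is self-similar.

### Previous results

Let $\Gamma$ be the attractor of $\{\beta x+i(1-\beta)/N\}_{i=0}^N$.

- Deng and Liu [DL] answered the question for $\Gamma\cup(\Gamma+t)$ when $N=1$ and $1/\beta$ is an integer.
- Kong, Li, Wang, Yao and Zhang [KLWYZ] gave a graph criterion for finite unions of translates of $\Gamma$ when $\beta<1/(2N+1)$.
- Wang [W1, Theorems 1.2 and 1.4] extended the criterion to all $\beta<1/(N+1)$. This is the strongest characterization I know of.

For other strongly separated sets on the line, Wang reduced the question for translates to a covering problem, but gave no finite test. He showed that at most countably many translation vectors work, and that none work for two families of examples [W1, Proposition 2.1, Theorems 1.8 and 1.9].

Wang's criterion rests on an explicit list of the self-embeddings of $\Gamma$ [W2], and on the fact that their images are relatively open. In general no such list is available, and openness can fail even under strong separation [X].

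### New results

Let $G$ be the group of similitudes of $\mathbb R^d$, and let $r_g$ be the ratio of $g\in G$. Let $\Phi=\{\phi_i\}_{i\in I}$ be a finite system of contracting similitudes whose attractor $K$ is not a point. For a word $w$, possibly empty, write $\phi_w$ for the corresponding composition, $r_w$ for its ratio, and $K_w=\phi_w(K)$. Put $\kappa=\min_i r_i$.

The system has *finite type* if its set of neighbour maps
$$\mathcal N=\{\phi_u^{-1}\phi_v:\ K_u\cap K_v\ne\emptyset,\ \kappa\le r_v/r_u\le\kappa^{-1}\}$$
is finite. This is Bandt's notion (see [BB]), written for unequal ratios. We say that $K$ *slides* if $g(K)+[0,1]v\subset K$ for some $g\in G$ and $v\ne0$. We call $\Phi$ **tame** if it has finite type and $K$ does not slide.

**Examples.**

1. Every system with the strong separation condition (SSC), meaning that the $K_i$ are disjoint, is tame. Intersecting cylinders are nested, and $K$ contains no segment.
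2. Let $\phi_i(x)=A^{-1}(x+a_i)$, where $A$ is an expanding linear similitude mapping a lattice into itself and the $a_i$ lie in that lattice. This system has finite type whatever the overlaps, because neighbour maps with $|u|=|v|$ are bounded lattice translations. It is tame if $K$ contains no segment.
3. A system $\{\beta x+a_i\}$ with $1/\beta$ a Pisot number and $a_i\in\mathbb Q(\beta)$ has finite type, because those translations have bounded denominators and bounded conjugates. It is tame if $K$ has empty interior.
4. A connected planar $K$ of area zero that is not contained in a line does not slide, by Fubini's theorem. So the Sierpiński gasket and carpet are tame.

A *finite procedure* is a terminating program that uses exact arithmetic, square roots and comparisons of real numbers. On algebraic inputs it is an ordinary algorithm.

We assume that $K$ affinely spans $\mathbb R^d$. This loses nothing, as explained after Lemma 1.

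**Theorem A.** *Let $\Phi$ be tame, let $h_0,\dots,h_m\in G$, and let $X=\bigcup_j h_j(K)$.*

1. *If $X$ is self-similar, then it is similar to a subset of $K$. A finite procedure decides whether $X$ is similar to a subset of $K$ and, if so, finds an embedding.*
2. *Suppose, after applying this embedding, that $X\subset K$. Then the directed graph $\mathcal G$ defined in Section 4 is finite, and $X$ is self-similar if and only if $\mathcal G$ has no cycle.*
3. *A finite procedure constructs $\mathcal G$ and, if it has no cycle, a system generating $X$.*

*The only input to these procedures is $\Phi,h_0,\dots,h_m$.*

The main step concerns self-embeddings. Put
$$\mathcal S=\{g\in G:g(K)\subset K\},\qquad \mathcal S_\rho=\{g\in\mathcal S:r_g\ge\rho\},\qquad \mathcal D=\{g^{-1}g':g,g'\in\mathcal S\}.$$
A subset of $G$ is *bounded* if $r_g$, $1/r_g$ and $|g(0)|$ are bounded on it. It is *locally finite* if its bounded subsets are finite.

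**Theorem B.** *The system $\Phi$ is tame if and only if $\mathcal D$ is locally finite. In that case every $g\in\mathcal S$ has coefficients in the field $\mathbb F$ generated by the coefficients of $\Phi$, and a finite procedure computes the finite set $\mathcal S_\rho$ from $\Phi$ and $\rho>0$.*

Under the SSC, discreteness of $\mathcal S$ is due to Elekes, Keleti and Máthé [EKM, Proposition 4.3]. Related perturbation results under weak separation are in [DW].

The next corollary strengthens [W1, Theorems 1.8 and 1.9(i)]. The latter treats two maps on the line.

**Corollary C.**

1. *If $\Phi$ is tame, each ball contains only finitely many finite sets $F\ni0$ for which $K+F$ is self-similar.*
2. *Suppose $\Phi$ has the SSC and some $\log r_i$ is not in the $\mathbb Q$-span of the others. Then $K+F$ is not self-similar for any finite $F$ with $\#F\ge2$.*

The last two results limit how far Theorem A can be improved. Let $C$ be the middle-third Cantor set.

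**Theorem D.** *No finite procedure decides, for all real inputs, whether $K\cup h(K)$ is self-similar in either of these classes:*

1. *planar systems with the open set condition and totally disconnected attractor;*
2. *planar systems of finite type.*

**Theorem E.** *Deciding whether $C+F$ is self-similar, for a finite set $F\subset\mathbb Z$ written in binary, is PSPACE-complete.*

## 2. Preliminaries

**Lemma 1.** *If $X=\bigcup_jh_j(K)$ is self-similar, then it is similar to a subset of $K$. Under the SSC, $X$ is self-similar if and only if $K$ is a finite union of similar copies of $X$.*

The second statement and its proof extend [W1, Proposition 2.1].

*Proof.* Discard redundant copies and renumber. Then $O=X\setminus\bigcup_{j\ne0}h_j(K)$ is nonempty, open in $X$, and contained in $h_0(K)$. If $X$ is self-similar, $O$ contains a small copy of $X$.

Under the SSC, $O$ contains some $h_0(K_w)$, which is then open and closed in $X$. If $X$ is a finite union of sufficiently small copies of itself, each copy lies in $h_0(K_w)$ or misses it. Hence $K$ is a finite union of copies of $X$. Conversely, if $K=\bigcup_kg_k(X)$, then the maps $h_j\phi_wg_k$ with $|w|=n$ generate $X$ for large $n$. ∎

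This proof does not use the spanning assumption. If $V$ is the affine hull of $K$, the lemma shows that $X$ can be self-similar only if $h_0^{-1}h_j(V)=V$ for all $j$. In that case we may work inside $V$.

Let $B$ be the closed unit ball. After rescaling by a rational factor, assume $\phi_i(B)\subset B$ for all $i$. Then $K\subset B$ and $\phi_i(3B)\subset3B$.

**Lemma 2.** *If $\Phi$ has finite type, the set of all maps $\phi_u^{-1}\phi_v$ is locally finite.*

*Proof.* Let $\phi_u^{-1}\phi_v$ range over a bounded set. Then $r_u\asymp r_v$ and $\operatorname{dist}(K_u,K_v)=O(r_u)$.

Start with the empty prefixes $u',v'$ of $u,v$. Repeatedly lengthen by one letter the prefix with larger ratio, choosing $u'$ in a tie. Stop when $K_{u'}\cap K_{v'}=\emptyset$, or when the prefix to be lengthened is already the whole word. Throughout, $\kappa\le r_{v'}/r_{u'}\le\kappa^{-1}$. So the final map $\phi_{u'}^{-1}\phi_{v'}$ lies in the finite set $\mathcal N\cup\Phi^{-1}\mathcal N\cup\mathcal N\Phi$.

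It suffices to bound $r_{u'}/r_u$, for then both remaining suffixes have bounded length. The bound is clear if $u'=u$ or $v'=v$. Otherwise $K_{u'}$ and $K_{v'}$ are disjoint and in one of finitely many relative positions. Thus, for a fixed $\delta>0$,
$$\delta r_{u'}\le\operatorname{dist}(K_{u'},K_{v'})\le\operatorname{dist}(K_u,K_v)=O(r_u).\qquad∎$$

### Patches

A *patch* is a finite set $\mathcal P\subset G$. Write $[\mathcal P]=\bigcup_{p\in\mathcal P}p(K)$. For $i\in I$, define the patch $\mathcal P\cdot i$ as follows.

1. Start with $\phi_i^{-1}\mathcal P$.
2. While some member $p$ has $r_p>1$, replace it by the maps $p\phi_k$, $k\in I$.
3. Delete the members $p$ with $p(B)\cap3B=\emptyset$.

Define $\mathcal P\cdot w$ by reading $w$ from left to right. This is a variant of the usual neighbourhood construction for finite type; see [BB]. Induction on $|w|$ gives two facts.

**(P1)** We have $[\mathcal P\cdot w]\subset\phi_w^{-1}[\mathcal P]$, and these sets agree inside $3B$.

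**(P2)** Each member of $\mathcal P\cdot w$ has the form $\phi_w^{-1}p\phi_v$ with $p\in\mathcal P$. If $w$ is nonempty, this member has ratio in $[\min(\kappa,r_p),1]$ and maps $B$ into $5B$.

If only finitely many patches $\mathcal P\cdot w$ occur, breadth-first search finds all of them and stops.

**Lemma 3.** *Let $\Phi$ have finite type.*

1. *There are only finitely many sets $\phi_w^{-1}(K)\cap3B$.*
2. *One can compute $c>0$ such that every $A\subset K$ with at least two points has a similar copy in $K$ of diameter at least $c$.*
3. *For $s=\dim_HK$, we have $0<\mathcal H^s(K)<\infty$.*

*Proof.* By (P2) and Lemma 2 there are finitely many patches $\{\mathrm{id}\}\cdot w$. With (P1), this gives (1). Compute $\ell$ such that each of these patches arises from a word of length at most $\ell$.

For (2), put $\rho=\frac12\operatorname{diam}A\le1$. Choose $w$ with $K_w\cap A\ne\emptyset$ and $\rho\le r_w<\rho/\kappa$. Then $\phi_w^{-1}(A)$ lies in $3B$ and has diameter at least $2\kappa$. Let $w'$ give the same patch as $w$, with $|w'|\le\ell$. By (P1), $\phi_{w'}\phi_w^{-1}(A)\subset K$. Take $c=2\kappa^{\ell+1}$.

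For (3), we use the implicit theorems in [F, Theorems 3.1 and 3.2]. They give $0<\mathcal H^s(K)<\infty$ if there is $a>0$ such that:

- for every small set $U$ meeting $K$, some map $K\cap U\to K$ multiplies all distances by at least $a/\operatorname{diam}U$;
- for every small ball of radius $r$ centred in $K$, some map from $K$ into the part of $K$ in that ball multiplies all distances by at least $ar$.

The first condition follows from (2). A suitable $\phi_w$ gives the second. ∎

Suppose $e=g^{-1}g'$ with $g,g'\in\mathcal S$. Apply Lemma 3(2) to $g(K\cup eK)\subset K$, and let $q$ be the similitude it provides. Then $e=(qg)^{-1}(qg')$ with $qg,qg'\in\mathcal S$. Thus, under finite type,
$$e\in\mathcal D\ \Longrightarrow\ e\in\mathcal S_\rho^{-1}\mathcal S_\rho,\qquad \rho=\frac{c\min(1,r_e)}{\operatorname{diam}(K\cup eK)}.\tag{1}$$

## 3. Proof of Theorem B

For $e\in G$ put $\|e\|=\max_{x\in B}|e(x)-x|$. Comparing the values at $x$ and $-x$ gives $|r_e-1|\le\|e\|$.

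### Local finiteness

Suppose $\mathcal D$ is locally finite. Then its bounded subset $\mathcal N$ is finite. Also, $K$ does not slide, since otherwise the maps $g+tv$, $0\le t\le1$, would form an infinite bounded subset of $\mathcal S\subset\mathcal D$.

Conversely, let $\Phi$ have finite type. By (1), it suffices to show that if some $\mathcal S_\rho$ is infinite, then $K$ slides. Let $\mu=\mathcal H^s|_K$. This measure is finite and is positive on every cylinder.

*Step 1: maps near the identity that almost preserve $K$.* This measure comparison follows [EKM]. Since $\mathcal S_\rho$ is compact, it contains a sequence $g_n\to g$ with $g_n\ne g$. Put
$$e_n=g^{-1}g_n,\qquad\varepsilon_n=\|e_n\|,\qquad E_n=\{x\in K:e_n(x)\notin K\}.$$
Then $0<\varepsilon_n\to0$, and
$$g_n(E_n)\subset\{y\in K:0<\operatorname{dist}(y,gK)\le\varepsilon_n\}.$$
The measure of the right side tends to $0$. Hence $\mu(E_n)\to0$.

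*Step 2: iteration.* Choose integers $M_n\to\infty$ so slowly that $\rho_n:=M_n\varepsilon_n\to0$ and $M_n\mu(E_n)\to0$. Let
$$D_n=\{x\in K:e_n^k(x)\notin K\text{ for some }1\le k\le M_n\}.$$
Since $D_n\subset\bigcup_{0\le k<M_n}e_n^{-k}(E_n)$, we have
$$\mu(D_n)\le M_n(1-\varepsilon_n)^{-sM_n}\mu(E_n)\to0.$$

Write $e_n(x)=x+\varepsilon_nA_n(x)$, where $A_n$ is affine and $\max_B|A_n|=1$. Along a subsequence, $A_n\to A\ne0$. Since $K$ spans $\mathbb R^d$, there is a cylinder $K_a$ on which $A$ has no zero.

*Step 3: a good cylinder at scale $\rho_n$.* Consider the distinct maps $\phi_{aw}$ with $\kappa\rho_n<r_w\le\rho_n$. Their images of $K$ cover $K_a$, with multiplicity at most $\#\mathcal N$. So one of these maps, $\psi_n$, satisfies
$$\frac{\mu(D_n\cap\psi_nK)}{\mu(\psi_nK)}\le\frac{\#\mathcal N\cdot\mu(D_n)}{\mu(K_a)}\to0.$$
Thus $\mu(\psi_n^{-1}D_n)\to0$. Consequently every $x\in K$ is a limit of points $x_n\in K$ with $\psi_n(x_n)\notin D_n$.

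Let $L_n$ be the linear part of $\psi_n$. Passing to a subsequence, we may assume that:

- $\psi_n(K)$ shrinks to a point $y\in K_a$;
- $\rho_nL_n^{-1}$ converges to an invertible matrix $Q$;
- $\psi_n^{-1}(K)\cap3B=\psi^{-1}(K)\cap3B$ for one fixed $\psi\in G$, by Lemma 3(1).

Put $v=QA(y)\ne0$.

*Step 4: the limit.* Fix $x\in K$ and $0\le t\le\min(1,1/|v|)$. Put $y_n=\psi_n(x_n)$ and $k_n=\lfloor tM_n\rfloor$. For $0\le j\le M_n$ the points $e_n^j(y_n)$ lie in $K\subset B$. Hence they lie within $\rho_n$ of $y_n$, and tend to $y$ uniformly in $j$. Therefore
$$\psi_n^{-1}e_n^{k_n}(y_n)=x_n+\rho_nL_n^{-1}\frac1{M_n}\sum_{j<k_n}A_n(e_n^jy_n)\longrightarrow x+tv\in2B.$$
For large $n$ the left side belongs to the closed set $\psi^{-1}(K)\cap3B$. So $\psi(K+tv)\subset K$ for all these $t$, and $K$ slides. This proves the first assertion of Theorem B.

From here through Section 5, $\Phi$ is tame.

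### Coefficients

For a nonempty word $b$, let $y_b$ be the fixed point of $\phi_b$.

**Lemma 4.** *Let $g,g'\in\mathcal S$ and suppose $g(y_b)\in g'(K)$. Then $g(y_b)=g'\phi_u(y_z)$ for some words $u,z$, where $r_z=r_b^k$ for some $k\ge1$.*

*Proof.* Fix a coding of $g'^{-1}g(y_b)$. Let $w_n$ be its shortest prefix with $r_{w_n}\le r_b^n$. The maps $(g'\phi_{w_n})^{-1}g\phi_b^n$ belong to $\mathcal D$. Their ratios are bounded above and below, and they send $y_b$ into $K$. So two of them coincide, say those with indices $n$ and $n+k$.

Write $w_n=u$, $w_{n+k}=uz$ and $f=(g'\phi_u)^{-1}g$. The coincidence says that $\phi_z=f\phi_b^kf^{-1}$. Compare ratios and fixed points. ∎

Taking $g'=\mathrm{id}$ shows that $g(y_b)\in\mathbb F^d$ for all $g\in\mathcal S$ and all $b$. The points $y_b\in\mathbb F^d$ are dense in $K$, so they include an affine basis. Hence $g$ has coefficients in $\mathbb F$.

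### Testing inclusions

**Lemma 5.** *Let $\mathcal P$ be a patch such that $[\mathcal P]$ is similar to a subset of $K$, and let $g\in G$. A finite procedure decides whether $g(K)\subset[\mathcal P]$.*

*Proof.* Replacing $\mathcal P$ by $g^{-1}\mathcal P$, assume $g=\mathrm{id}$. Search the patches $\mathcal P\cdot w$ breadth-first. Answer no if the empty patch appears, and yes if the search ends without it.

Suppose $K\subset[\mathcal P]$. By (P1) the empty patch never appears. Choose $f\in G$ with $f[\mathcal P]\subset K$. Then $f\in\mathcal S$ and $f\mathcal P\subset\mathcal S$. Every member of every $\mathcal P\cdot w$ therefore has the form $(f\phi_w)^{-1}(fp\phi_v)\in\mathcal D$. By (P2) these members form a bounded, hence finite, set. So the search ends.

Suppose instead that $x\in K\setminus[\mathcal P]$. If $x\in K_w$ with $w$ and $\mathcal P\cdot w$ nonempty, then (P1) and (P2) give $\operatorname{dist}(x,[\mathcal P])\le6r_w$. This fails for long $w$, so the empty patch appears. ∎

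### Computing $\mathcal S_\rho$

We can now enumerate $\mathcal S$: list the similitudes with coefficients in $\mathbb F$ and test each by Lemma 5. It remains to recognize when all of $\mathcal S_\rho$ has been found. Define
$$\mathcal S_\rho^{(n)}=\Big\{g\in G:\ \rho\le r_g\le1,\ \ g(y_b)\in\bigcup_{|w|=n}\phi_w(B)\text{ whenever }1\le|b|\le n\Big\}.$$
These compact semialgebraic sets decrease to $\mathcal S_\rho$. So they eventually lie in any given neighbourhood of $\mathcal S_\rho$. The two tests below are first-order statements about real numbers, and can be decided by Tarski's quantifier elimination [T].

First, search over integers $n\ge1$ and rationals $\eta\in(0,\frac12]$ until
$$\text{no }g,g'\in\mathcal S_{c/6}^{(n)}\text{ satisfy }\ \kappa\eta\le\|g^{-1}g'\|\le\eta.$$
The search ends because $\mathcal S_{c/6}$ is finite. If $\|e\|\le\frac12$, then $r_e\ge\frac12$ and $\operatorname{diam}(K\cup eK)\le3$. So by (1), no $e\in\mathcal D$ has $\|e\|\in[\kappa\eta,\eta]$. We claim that
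$$\|e\|>\eta\quad\text{for all }e\in\mathcal D\setminus\{\mathrm{id}\}.\tag{2}$$

Suppose that $e\in\mathcal D$ and $0<\|e\|<\kappa\eta$. Choose $x\in K$ with $e(x)\ne x$, and let $w$ run through the prefixes of a coding of $x$. The conjugates $\phi_w^{-1}e\phi_w$ lie in $\mathcal D$. Their norms are at least $|e(x)-x|/r_w$, which tends to infinity. Since $\phi_i(B)\subset B$, each added letter multiplies the norm by at most $1/\kappa$. So one of the norms lies in $[\kappa\eta,\eta]$, a contradiction. This proves (2).

Now let $\mathcal L_n$ be the part of $\mathcal S_\rho$ found in the first $n$ steps of the enumeration. Stop when every $g\in\mathcal S_\rho^{(n)}$ satisfies $\|l^{-1}g\|<\eta$ for some $l\in\mathcal L_n$. This eventually happens, and then (2) gives $\mathcal L_n=\mathcal S_\rho$. Theorem B is proved. ∎

## 4. The graph and the proof of Theorem A

### Embedding $X$ in $K$

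The necessity in part (1) is Lemma 1. Put $\Delta=2\max_j(|h_j(0)|+r_{h_j})$, so that $\operatorname{diam}X\le\Delta$. If $X$ embeds in $K$, Lemma 3(2) gives an embedding $f$ with $r_f\ge c/\Delta$. Then $fh_0\in\mathcal S_{cr_{h_0}/\Delta}$. Theorem B lists the finitely many candidates for $f$, and Lemma 5 tests whether $fh_j(K)\subset K$ for all $j$. This proves part (1).

From now on $X\subset K$. Put $H=\{h_0,\dots,h_m\}\subset\mathcal S$ and $\theta=\min_jr_{h_j}$.

### Definition of the graph

For a patch $\mathcal P$, let
$$E(\mathcal P)=\{e\in G:\ \kappa\le r_e<1,\ e(X)\subset[\mathcal P]\}.$$
For $0\le j\le m$ and each word $w$, define a *state* $(\mathcal P_{j,w},\mathcal Q_{j,w})$ by
$$\mathcal P_{j,\emptyset}=h_j^{-1}H,\qquad \mathcal Q_{j,\emptyset}=\emptyset,$$
$$\mathcal P_{j,wi}=\mathcal P_{j,w}\cdot i,\qquad \mathcal Q_{j,wi}=\big(\mathcal Q_{j,w}\cup E(\mathcal P_{j,w})H\big)\cdot i.$$
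Here $EH=\{eh:e\in E,\ h\in H\}$. The first coordinate describes $X$ near the cell $h_j(K_w)$. The second records what has already been covered there by copies of $X$. The next state depends only on the current state and the letter $i$.

Call a state $(\mathcal P,\mathcal Q)$ *covered* if $K\subset[\mathcal Q]$. **The vertices of $\mathcal G$ are the distinct uncovered states. Its edges are the one-letter transitions between them.**

### The graph is finite and computable

Put $f_{j,w}=h_j\phi_w\in\mathcal S$. By (P1),
$$[\mathcal P_{j,w}]\subset f_{j,w}^{-1}(X),\quad\text{with equality inside }3B.\tag{3}$$
If $e\in E(\mathcal P_{j,w})$, then $f_{j,w}e$ is a contraction mapping $X$ into $X$. So $f_{j,w}eh_0\in\mathcal S_{\kappa\theta^2r_w}$. By Theorem B and Lemma 5, the set $E(\mathcal P_{j,w})$ is finite and computable. In particular the states are pairs of patches.

Let $U_{j,w}\subset X$ be the union of the copies $f_{j,u}e(X)$, where $u$ is a proper prefix of $w$ and $e\in E(\mathcal P_{j,u})$. Induction using (P1) gives
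$$[\mathcal Q_{j,w}]\subset f_{j,w}^{-1}(U_{j,w}),\quad\text{with equality inside }3B.\tag{4}$$
Therefore
$$\text{the state at }(j,w)\text{ is covered}\iff f_{j,w}(K)\subset U_{j,w}.\tag{5}$$

By (3) and (4), each member $p$ of either patch satisfies $f_{j,w}p\in\mathcal S$, so $p\in\mathcal D$. For nonempty $w$, it has ratio in $[\kappa\theta,1]$ and maps $B$ into $5B$. By Theorem B only finitely many such $p$ exist. Hence there are finitely many states. Breadth-first search lists them, and Lemma 5 determines which are covered.

### If there is no cycle, $X$ is self-similar

By (5), every successor of a covered state is covered. Suppose $\mathcal G$ has $n$ vertices and no cycle. If a word of length $n$ led to an uncovered state, its prefixes would give a walk through $n+1$ vertices of $\mathcal G$, which is impossible. So by (5),
$$X=\bigcup_j\bigcup_{|w|=n}f_{j,w}(K)\subset\bigcup_j\bigcup_{|w|=n}U_{j,w}\subset X.$$
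Thus the finitely many contractions $f_{j,u}e$, with $|u|<n$ and $e\in E(\mathcal P_{j,u})$, generate $X$.

### If $X$ is self-similar, there is no cycle

Write $X=\bigcup_kg_k(X)$ with finitely many $g_k$, all of ratio less than $\theta$. Fix $j$, and let $w$ be so long that $r_w\le\min_kr_{g_k}$. Take $x\in f_{j,w}(K)$ and choose $k$ with $x\in g_k(X)$.

Let $u$ be the longest prefix of $w$ for which the ratio of $f_{j,u}$ exceeds $r_{g_k}$. It exists and is a proper prefix. The map $e=f_{j,u}^{-1}g_k$ satisfies $\kappa\le r_e<1$.

The set $e(X)\subset f_{j,u}^{-1}(X)$ has diameter at most $2$ and contains the point $f_{j,u}^{-1}(x)\in K$. So it lies in $3B$, and (3) gives $e\in E(\mathcal P_{j,u})$. Hence $x\in U_{j,w}$.

By (5), all sufficiently long words lead to covered states. A cycle would give arbitrarily long words leading to uncovered states. This completes the proof of Theorem A. ∎

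## 5. Consequences

### The homogeneous strongly separated case

Here the criterion takes the same form as in [KLWYZ, W1]. Assume the SSC, and that all $\phi_i$ have the same linear part. Xiao [X] proved that $g(K)$ is then open in $K$ for every $g\in\mathcal S$.

Call a similar copy of $X$ in $K$ *primitive* if it lies in no $K_i$. Every copy of $X$ in $K$ is the image of a primitive one under some $\phi_u$. Primitive copies have diameter bounded below, so by Theorem B there are finitely many. Their union is open and closed, so it equals $\bigcup_{w\in W}K_w$ for some $n\ge1$ and $W\subset I^n$.

By Lemma 1 and compactness, $X$ is self-similar if and only if every infinite word contains a factor in $W$. Equivalently,
$$X\text{ is self-similar}\iff\text{the de Bruijn graph on }I^n\setminus W\text{ has no cycle}.\tag{6}$$
The edges of this graph are $i_1\dots i_n\to i_2\dots i_{n+1}$.

### Proof of Corollary C

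(1) Suppose $0\in F$ and $K+F$ is self-similar. By Lemma 1, $f(K+F)\subset K$ for some $f\in G$. For each $t\in F$, both $f$ and $f(\cdot+t)$ lie in $\mathcal S$, so translation by $t$ lies in $\mathcal D$. Now use local finiteness.

(2) Call the distinguished letter $1$, put $R=\{r_1^q:q\in\mathbb Q\}$, and let $y=y_1$. By hypothesis, $r_w\in R$ only when $w$ consists entirely of $1$'s. We claim that, for $g\in\mathcal S$,
$$g(y)=y\iff r_g\in R.\tag{7}$$

Suppose $g(y)=y$. Choose integers $k_n\ge0$ with $r_g^nr_1^{-k_n}\in(r_1,1]$. The maps $\phi_1^{-k_n}g^n$ form a bounded subset of $\mathcal D$. Two of them coincide, so $r_g\in R$.

Suppose $r_g\in R$. Lemma 4 gives $g(y)=\phi_u(y_z)$ with $r_z\in R$, so $y_z=y$. Since $K_u$ is open in $K$, the map $\phi_u^{-1}g\phi_1^n$ lies in $\mathcal S$ for large $n$. It fixes $y$, so its ratio lies in $R$. Hence $r_u\in R$ and $g(y)=y$. This proves (7).

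If $K+F$ were self-similar, Lemma 1 would give $f\in G$ and $t\in F$ with $y\in f(K+t)$ and $f(K+F)\subset K$. Choose $t'\in F\setminus\{t\}$, and put $g=f(\cdot+t)$ and $g'=f(\cdot+t')$. Lemma 4, applied to the pair $\mathrm{id},g$, gives $g\phi_u(y)=y$ for some $u$. The map $g'\phi_u$ has the same ratio as $g\phi_u$, so by (7) it also fixes $y$. But these two maps differ by a nonzero constant. ∎

## 6. Proof of Theorem D

The inputs on which a finite procedure follows a given computation path form a semialgebraic set. So, for a semialgebraic family of inputs parametrized by a circle or an interval, both the accepted and the rejected parameters form countable unions of points and arcs. We give two families that violate this.

### The open set condition is not enough

For $\zeta\in\mathbb C$ with $|\zeta|=1$, put
$$\phi(z)=\zeta z/100,\qquad g(z)=1+z/100,\qquad h(z)=\bar z/10.$$
Let $K$ be the attractor of $\{\phi,g,gh\}$, and let $X=K\cup h(K)$. Both sets lie in $\{|z|\le100/99\}$.

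Put $D=\{|z-1|<1/99\}$ and $U=\bigcup_{k\ge0}\phi^k(D)$. Comparing moduli shows that $U\cap hU=\emptyset$ and $\phi U\cap D=\emptyset$. Also $g(U\cup hU)\subset D$. So the open set condition holds with $U$.

**Claim.** *$K$ is totally disconnected, and $X$ is self-similar if and only if $\zeta$ is a root of unity.*

The complement of the roots of unity in the circle is uncountable and contains no arc. So the claim proves part (1).

*Proof.* Put $u_{2k}=\phi^k$, $u_{2k+1}=h\phi^k$ and $c_n=u_n(1)$. Then
$$c_{2k}=10^{-2k}\zeta^k,\qquad c_{2k+1}=10^{-2k-1}\zeta^{-k}.$$
Let $T_n=\{0\}\cup\bigcup_{j\ge n}u_jg(X)$. Since $K=\phi(K)\cup g(X)$, we have $T_0=X$. If $\zeta^k=1$ with $k\ge1$, then $T_{2k}=100^{-k}X$, so $X=T_{2k}\cup\bigcup_{j<2k}u_jg(X)$ is self-similar.

For every $\zeta$ we have $T_n=T_{n+1}\cup u_ng(T_0)$. The first part lies within $\frac{10}{99}10^{-n}$ of $0$, and the second within $\frac1{99}10^{-n}$ of $c_n$. So all distances between the two parts lie in $10^{-n}[\frac89,\frac{10}9]$.

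Iterating this splitting gives a binary tree of open and closed subsets of $X$, whose diameters tend to zero. In particular $X$ is totally disconnected. A node $\psi(T_n)$ has *level* $\lambda$, defined by $r_\psi10^{-n}=10^{-\lambda}$. Its *major* child $\psi(T_{n+1})$ has level $\lambda+1$, and its *minor* child $\psi u_ng(T_0)$ has level $\lambda+2$. If $x\ne y$ separate at a node of level $\lambda(x,y)$, then
$$|x-y|\in10^{-\lambda(x,y)}[\tfrac89,\tfrac{10}9].$$

Suppose $X$ is self-similar. Choose a similitude $f$ with $0\in f(X)\subset X$ and $r_f<\frac45$. For all $x\ne y$ in $X$,
$$r_f\in10^{-k}[\tfrac45,\tfrac54],\qquad\text{where }k=\lambda(fx,fy)-\lambda(x,y).$$
These intervals are disjoint, so $k\ge1$ is independent of $x,y$. The smallest node containing $f(X)$ has level $k$ and contains $0$. It is therefore $T_k$.

Whenever $f$ maps a node of level $\lambda$ into a node of level $\lambda+k$, it maps the two children into different children. The major child contains a pair separating at level $\lambda+1$, so it must go into the major child. Following the tree gives $f(0)=0$, $f(c_0)=c_k$ and $f(c_1)=c_{k+1}$. Since $f$ is real-linear and $c_1=c_0/10$, we get $c_{k+1}=c_k/10$. This says that $\zeta^k=1$. ∎

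### Finite type is not enough

Here and in Section 7, write $\varphi_i(x)=(x+2i)/3$ for $i=0,1$. We use the following fact [W2, Corollary 1.3]:
$$\text{the similitudes mapping }C\text{ into }C\text{ are }\varphi_w(x)\text{ and }\varphi_w(1-x).\tag{8}$$

Let $P$ be the solid triangle with vertex set $V=\{(0,0),(-1,-1),(1,-1)\}$, and put $K=(C\times\{0\})+P$. Barycentric coordinates give $nP=(n-1)P+V$ for $n\ge3$. Hence $6P=2P+V+V+V+V$, and
$$3K=K+\{(0,0),(2,0)\}+\tfrac12(V+V+V+V).$$
So $K$ is the attractor of a lattice system, which has finite type.

The convex hull of $K$ is the trapezoid with vertices $(0,0),(1,0),(2,-1),(-1,-1)$. All its sides except the top one lie in $K$. Its angle at $(-1,-1)$ is $45^\circ$, while the top angle of $P$ is $90^\circ$. So there is a similitude $h$ with $(0,0)\in h(K)\subset P$. For $0\le t\le1$ put
$$X_t=K\cup\big(h(K)+(t,0)\big).$$

**Claim.** *$X_t$ is self-similar if and only if $t\in C$.*

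Since $C$ is uncountable and contains no interval, this proves part (2).

*Proof.* If $t\in C$, then $X_t=K$. Let $t\notin C$. The set $X_t$ has the same convex hull as $K$. Each supporting line therefore meets it in a point, a segment, or the set $T=(C\cup\{t\})\times\{0\}$.

Suppose $X_t$ is a finite union of copies $g_k(X_t)$ of diameter less than $\operatorname{dist}(t,C)$. The horizontal axis supports every copy that it meets. Since $T$ is infinite and contains no segment, some $g_k$ maps $T$ into $T$. By the diameter bound, $g_k(T)\subset C\times\{0\}$. By (8), $g_k$ maps $C$ onto a cylinder of $C$, so it maps $t$ into a gap of $C$. This is a contradiction. ∎

## 7. Proof of Theorem E

### Membership in PSPACE

Translate so that $\min F=0$, and let $n\ge1$ be least with $\max F<3^{n-1}$. A primitive copy $g(C+F)\subset C$ has diameter at least $1/3$, so $r_g\ge3^{-n}$. By (8), $g$ is described by a word of length at most $n$ and a sign, and each $g(C+t)$ is a cylinder of level at most $n$.

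So (6) applies with this $n$. Membership in $W$ can be tested in polynomial space by running through all such $g$. A cycle exists if and only if there is a walk of length $2^n$, and such a walk can be guessed step by step in polynomial space. Savitch's theorem, NPSPACE = PSPACE, completes the argument.

### Hardness

We reduce to an avoidability problem for words with holes. The general problem of that kind is PSPACE-complete by Itsykson, Okhotin and Oparin [IOO]. Our patterns must share one support and be closed under complementation, so we give a direct reduction.

*Step 1: encoding a computation.* Fix a deterministic one-tape machine $M$ deciding a PSPACE-complete language in polynomial space. Given an input, choose a polynomially bounded $L\ge3$ such that $M$ uses only cells $0,\dots,L-1$ and halts in fewer than $2^L$ steps. Let halting configurations repeat.

A configuration is a row of $L$ symbols, one of which carries the head state. Each symbol of the next row is determined by three adjacent symbols of the current row, with blanks beyond its ends. Extend this local rule arbitrarily to meaningless triples.

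Use the alphabet of tuples $(k,a,b,\gamma,f)$. Here $k\in\{0,\dots,L-1\}$ is a position, $a$ is a symbol, and $b,\gamma,f$ are a counter bit, a carry bit and a reset bit. Call an infinite sequence $(y_i)$ of such letters *valid* if it obeys these rules.

- Positions increase by $1$ modulo $L$. This divides the sequence into rows.
- We have $\gamma_i=1$ at position $0$, and $\gamma_{i+1}=\gamma_ib_i$ within a row. Also $b_{i+L}=b_i+\gamma_i\bmod2$.
- The bit $f$ is constant on each row, and equals $\gamma b$ at the last position.
- If $f_i=1$, then $a_{i+L}$ is symbol number $k_i$ of the initial configuration. Otherwise it is given by the local rule.
- No symbol carries the rejecting state.

These are conditions on the quadruples $(y_{i-1},y_i,y_{i+1},y_{i+L})$. The counter increases by $1$ modulo $2^L$ from row to row, and the computation restarts exactly when the counter overflows. Every valid sequence therefore contains the whole computation. Conversely, repeating an accepting computation gives a valid sequence. So a valid sequence exists if and only if $M$ accepts.

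*Step 2: binary patterns.* Encode each letter by a block of common length $\ell=O(\log L)$. The block consists of the marker $01110$, followed by the binary index of the letter with $0$ replaced by $01$ and $1$ by $10$. In a concatenation of blocks, the only constant triples are the $111$'s in the markers. Put
$$n=(L+2)\ell,\qquad J=\{1,\dots,3\ell\}\cup\{n-\ell+1,\dots,n\}.$$

Call a pattern $p\in\{0,1\}^J$ *good* if:

- its first $3\ell$ bits occur in a concatenation of blocks; and
- if it begins with the marker, then it consists of four blocks encoding a permitted quadruple.

Let $\Pi$ be the set of patterns $p$ such that neither $p$ nor its bitwise complement is good. It is closed under complementation and contains both constant patterns. Since $\#J=4\ell$, it can be listed in polynomial time. A binary sequence $x$ *avoids* $\Pi$ if $(x_{i+k})_{k\in J}\notin\Pi$ for all $i\ge0$.

The code of a valid sequence avoids $\Pi$. Conversely, suppose $x$ avoids $\Pi$. At each position, the pattern or its complement is good. Consecutive windows of length $3\ell$ share $3\ell-1$ bits. These bits contain $111$ and no $000$ in the first case, and the reverse in the second. So the same case holds at every position. After complementing $x$ if necessary, all its patterns are good, and a tail of $x$ encodes a valid sequence. Thus $\Pi$ is avoidable if and only if $M$ accepts.

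*Step 3: translations.* Put
$$F=\Big\{2\sum_{k\in J}p_k3^{n-k}:p\in\Pi\Big\},\qquad X=C+F.$$
The set $X$ is symmetric and contains $C$. By (8), every similar copy of $X$ in $C$ has the form $\varphi_w(X)$.

Let $N_w$ be the integer with ternary digits $w$. By (8), $\varphi_w(C+t)\subset C$ if and only if $N_w+t/2=N_{w'}$ for a binary word $w'$ of the same length as $w$. For $t\in F$ this addition has no carries. Since $\Pi$ contains the all-ones pattern and $1\in J$, we get $\varphi_w(X)\subset C$ exactly when $|w|\ge n$ and the last $n$ letters of $w$ vanish on $J$. In that case $\varphi_w(X)$ is the union of the cylinders obtained by writing the patterns of $\Pi$ in those places.

So the copies of $X$ in $C$ are open in $C$, and their union consists of the points whose codings do not avoid $\Pi$. By Lemma 1 and compactness, $X$ is self-similar if and only if $\Pi$ is unavoidable, that is, if and only if $M$ rejects. Since PSPACE is closed under complement, the theorem follows. ∎
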